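# Point homogeneous compact quadrangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramer conjectured that a compact connected quadrangle with a point transitive automorphism group is Moufang, or of Clifford type with parameters $(3,4k)$ or $(7,8)$. We prove this for all topological parameters other than $(1,4n-2)$, and in particular whenever the point space is simply connected. For each of the parameter pairs $(1,4n-2)$ we construct uncountably many counterexamples.

## Introduction

Irreducible spherical buildings of rank at least 3 are Moufang, by a theorem of Tits. In rank 2 one needs homogeneity assumptions. For compact connected polygons, flag transitivity suffices (Grundhöfer, Knarr and Kramer [GKK]). Point transitivity suffices for projective planes (Salzmann, Löwen), for hexagons, and for quadrangles with $m_1=m_2$ (Kramer [K0]). Here the *parameters* $m_1,m_2$ are the dimensions of the point rows and of the line pencils.

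For the other quadrangles, the point space usually has the cohomology of a product of two spheres. Kramer [K] classified the relevant homogeneous spaces and deduced that a point homogeneous quadrangle with 9-connected point space is Moufang. He conjectured [K, 7.37] that the only non-Moufang examples are two known types, which come from the isoparametric hypersurfaces of Clifford type [FKM], [T].

The classification of the homogeneous spaces has since been extended and corrected by Wolfrom [W], Bletz-Siebert [BS1], [BS2] and Carlson–He [CH]. The classification of isoparametric hypersurfaces with four principal curvatures has been completed by Chi [C]. For quadrangles, Biller [Bi] characterized some hermitian examples by the size of their groups, and [BS1] studies transitive actions when one parameter is 1. Our treatment of that case overlaps with [BS1] and [BS2], but does not depend on them. To our knowledge the conjecture has remained open.

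$$*\qquad*\qquad*$$

We determine exactly the parameters for which it is true.

**Theorem A.** *Let $\mathfrak G$ be a compact connected quadrangle with a point transitive automorphism group. Exclude the case that $m_1=1$ and $m_2\equiv2\pmod 4$. Then $\mathfrak G$ is Moufang, or it is the Clifford quadrangle with parameters $(3,4k)$ or $(7,8)$ described in Section 3 or in 5.4.*

**Theorem B.** *For every $n\ge1$ there are uncountably many pairwise non-isomorphic compact connected $(1,4n-2)$-quadrangles on which $\mathrm{SO}(2)\times\mathrm{Sp}(n)$ acts point transitively. All but countably many of them are neither Moufang nor of Clifford type.*

**Corollary C.** *A point homogeneous compact connected quadrangle is Moufang if its point space is 7-connected, and 7 cannot be replaced by 6. A compact connected quadrangle which is both point and line homogeneous is Moufang.*

We do not classify all the quadrangles with the exceptional parameters.

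$$*\qquad*\qquad*$$

The proof of Theorem A starts from Kramer's list of homogeneous spaces. Fixed subquadrangles of tori reduce it to a few small cases, where the point stabilizer is too small to be useful. There we produce large line stabilizers by a dimension count in Knarr's sphere [Kn]. The use of fixed subquadrangles together with Borel's formula goes back to Biller [Bi].

The lines in Theorem B are the light rays over certain Finsler spheres. These are obtained from a Katok metric by a symplectic conjugation, a device taken from Katok [Ka]. The group $\mathrm{Sp}(n)$ is also the exceptional case in Xu's work [X] on homogeneous Finsler spheres of constant flag curvature.

## 1. Compact quadrangles and torus actions

Let $\mathfrak G=(\mathcal P,\mathcal L,\mathcal F)$ be a finite dimensional compact connected quadrangle. We identify a line with its point row, and write $\mathcal L_p$ for the pencil at $p$. Isomorphisms are continuous. Cohomology is integral, and a *generalized manifold* is a cohomology manifold over $\mathbb Z$. Fixed point sets are denoted by $X^S$.

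**1.1 Known facts.** The first four are in [K, Ch. 7], [K0], [Kn] and [GKK].

**(Q1)** The spaces $\mathcal P$ and $\mathcal L$ are generalized manifolds of dimensions $2m_1+m_2$ and $m_1+2m_2$. Rows and pencils are generalized manifolds and homotopy spheres. The space $\mathcal P$ is $(m_1-1)$-connected, each row generates $\pi_{m_1}(\mathcal P)$, and the mod 2 Betti numbers of $\mathcal P$ add up to 4.

**(Q2)** If $m_1\neq m_2$, then $m_1+m_2$ is odd or one parameter is 1. If $m_1+m_2$ is odd, then $\mathcal P$ has the cohomology of $\mathbb S^{m_1}\times\mathbb S^{m_1+m_2}$. If $m_2=1$ and $m_1\geq 3$ is odd, then $\mathcal P$ is a rational sphere with $\pi_{m_1}=\mathbb Z/2$. If $m_1=1<m_2$, then $\pi_1(\mathcal P)=\mathbb Z$. If $m_2=1$, then $\pi_1(\mathcal F)$ is infinite.

**(Q3)** The double mapping cylinder $\Sigma$ of $\mathcal P\leftarrow\mathcal F\to\mathcal L$ is a generalized manifold and a homotopy sphere of dimension $2(m_1+m_2)+1$.

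**(Q4)** A compact connected quadrangle with point transitive automorphism group has finite dimension, and this group is a Lie group (see also [HK]). If $m_1\ge2$, then a compact connected subgroup is point transitive. If $m_1=m_2$, or if the group is flag transitive, then the quadrangle is Moufang.

For the next three, see [Bo], [Br] and [K, 7.14].

**(T1)** Let $X$ be a connected generalized $n$-manifold. A compact subset of dimension $n$ has interior points. A compact generalized $n$-manifold in $X$ equals $X$. A closed subset of dimension at most $n-2$ does not separate $X$.

**(T2)** Let a torus $T$ act on a compact generalized $n$-manifold with the cohomology of $\mathbb S^n$. The fixed set is a generalized manifold and a cohomology sphere of some dimension $r(T)\equiv n\pmod 2$, with $r=-1$ for the empty set. For every subtorus $S$ we have Borel's formula
$$r(S)-r(T)=\sum_{T'}\bigl(r(T')-r(T)\bigr),$$
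where $T'$ runs over the subtori of corank 1 containing $S$. In particular, if $T$ fixes a line, then a subtorus of corank at most 1 fixes a point on it. From now on $r$ refers to the action on $\Sigma$.

**(T3)** A compact Lie group acting on $\mathcal L$ has an open dense set of principal orbits, and every stabilizer contains a principal one. A closed subgroup of a compact Lie group which lies near a closed subgroup $K$ is conjugate into $K$.

**1.2 Lemma.** *Let $\mathfrak G$ and $\mathfrak G'$ be compact connected quadrangles on the same space $\mathcal P$. If points which are collinear in $\mathfrak G'$ are collinear in $\mathfrak G$, then $\mathfrak G=\mathfrak G'$.*

*Proof.* Rows are maximal sets of pairwise collinear points. So each row of $\mathfrak G'$ lies in a row of $\mathfrak G$, and equals it by (T1). Suppose that $p,q$ are collinear in $\mathfrak G$ only, and let $\ell$ be a row of $\mathfrak G'$ through $p$. Then $p$, $q$ and the $\mathfrak G'$-projection of $q$ on $\ell$ form a triangle in $\mathfrak G$. ∎

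We often use this as follows. Suppose that a group $G$ acts on both quadrangles, and that each collinear pair of $\mathfrak G'$ is fixed by a conjugate of $S\subseteq G$. If the two quadrangles agree on $\mathcal P^S$, then they are equal. Note also that a group of homeomorphisms of $\mathcal P$ which has the same orbits on pairs as $G$ consists of automorphisms.

**1.3 Lemma.** *Let a torus $S$ act on $\mathfrak G$. If $S$ fixes no flag, then $\Sigma^S$ equals $\mathcal P^S$ or $\mathcal L^S$. If $S$ fixes a flag, then $\mathcal P^S$ is not a cohomology sphere, and the fixed elements form one of the following.*

1. *A compact connected subquadrangle, with parameters congruent to $(m_1,m_2)$ mod 2.*
2. *A grid. Then $m_2$ is even, and $\mathcal P^S$ is the product of the fixed sets of two rows. If a connected group centralizing $S$ is regular on $\mathcal P^S$, then these two sets are orbits of subgroups and have dimension at most 3.*
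3. *A dual grid. Then $m_1$ is even, and $\mathcal P^S$ is the disjoint union of two cohomology spheres. Each is homeomorphic to $\mathcal L_p^S$, for $p$ in the other one, and $\mathcal L^S$ is their product.*

*Proof.* In the first case $\Sigma^S=\mathcal P^S\sqcup\mathcal L^S$. This is empty or a cohomology sphere of odd dimension, so it is connected.

In the second case, projection to the fixed flag shows that each fixed element is incident with another one, and hence with at least two by (T2). So the fixed elements form a weak quadrangle. It is thick, a grid or a dual grid [VM, 1.6.2], and (T2) gives the parities. A connected group preserves the two rulings of a grid. Finally, a compact Lie group which is a cohomology sphere has dimension at most 3. ∎

In the rest of this section $G$ is a compact connected Lie group acting on $\mathfrak G$.

**1.4 Lemma.** *Let $G$ be point transitive. Let $N$ be a closed connected normal subgroup of $G_p$ which acts trivially on $\mathcal L_p$, but not on $\mathcal P$. Then for each $\ell\in\mathcal L_p$, the group $N$ is not normal in $G_\ell^\circ$.*

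*Proof.* Put $N_{gp}=gNg^{-1}$. The groups $N_q$, for $q\in\ell$, form a connected family in $G_\ell^\circ$. By (T3) they are conjugate in $G_\ell^\circ$. If $N$ were normal, it would therefore fix $\ell$ pointwise. A maximal torus of $N$ would then fix a subquadrangle with parameters $(m_1,m_2)$, and hence all of $\mathcal P$. ∎

**1.5 Lemma.** *Let $S\subseteq G$ be a circle. Assume that $\mathcal L^S$ is a connected generalized manifold, that it contains a line whose stabilizer has rank 1, and that*
$$\dim\mathcal L^S+\dim G/\mathrm{Cen}(S)\ \ge\ \dim\mathcal L+2 .$$
*Then every line is fixed by a 3-dimensional almost simple subgroup whose maximal torus is conjugate to $S$.*

*Proof.* The lines in $\mathcal L^S$ with stabilizer of rank 1 form an open subset $Y$. Consider the map
$$\phi:G\times_{\mathrm{Cen}(S)}Y\to\mathcal L,\qquad [g,\ell]\mapsto g\ell .$$
Every nonempty open subset of the domain has dimension at least $\dim\mathcal L+2$. The fibre over a line $\ell$ in the image is a finite cover of the set of maximal tori of $G_\ell$. So it has dimension $\dim G_\ell-1\in\{0,2\}$.

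By Hurewicz's theorem, a map of compact metric spaces lowers the dimension by at most the largest dimension of a fibre. The condition $\dim G_\ell=1$ is open in $Y$, so it holds nowhere. For the same reason the image of a compact neighbourhood has dimension $\dim\mathcal L$. By (T1) it meets a principal orbit, and (T3) gives the claim. ∎

**1.6 The homogeneous spaces.** Let $G$ be point transitive, with $m_1\ge3$ and $m_1\neq m_2$. By (Q2) and [K, 3.15], we may pass to a transitive subgroup such that $\mathcal P$ is, up to coverings of the group, one of the following.

- **(a)** $V_2(\mathbb F^n)$ with the action of $\mathrm{SO}(n)$, $\mathrm{SU}(n)$ or $\mathrm{Sp}(n)$, or $\mathrm G_2/\mathrm{SU}(2)=V_2(\mathbb R^7)$, or $\mathrm{Spin}(7)/\mathrm{SU}(3)=V_2(\mathbb R^8)$.
- **(b)** A product $K_1/H_1\times K_2/H_2$ of homogeneous spheres, with $K_i$ almost simple.
- **(c)** $(\mathrm{Sp}(n)\times K)/\mathrm{Sp}(n-1)\cdot\mathrm{Sp}(1)$, with $K=\mathrm{SU}(3)$ and $n\geq2$, or with $K=\mathrm{Sp}(2)$ and $n\geq3$.
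- **(d)** $(\mathrm{Sp}(n)\times\mathrm{Sp}(2))/\mathrm{Sp}(n-1)\cdot\mathrm{Sp}(1)\cdot\mathrm{Sp}(1)$, with $n\geq2$.
- **(e)** $\mathrm E_6/\mathrm F_4$, $\mathrm{Spin}(10)/\mathrm{Spin}(7)$, $\mathrm{SU}(5)/\mathrm{Sp}(2)$, $\mathrm{SU}(5)/(\mathrm{SU}(3)\times\mathrm{SU}(2))$, $\mathrm{Sp}(3)/(\mathrm{Sp}(1)\times\mathrm{Sp}(1))$, $\mathrm{Spin}(9)/\mathrm G_2$, $\mathrm{Spin}(9)/\mathrm{SU}(4)$.

The same theorem applies to 1-connected compact homogeneous spaces with the cohomology of $\mathbb S^3\times\mathbb S^m$, for $m\ge3$ odd. They are $\mathrm{SU}(3)$, $\mathrm{Sp}(2)$, and the products (b) with $K_1=\mathrm{Sp}(1)$.

We have dropped one entry of [K], namely $\mathrm{Sp}(3)/(\mathrm{Sp}(1)\times\rho_{3\lambda_1}\mathrm{Sp}(1))$. Its group $\mathbf H^8$ is read off from the symplectic Pontrjagin class $(1+a)(1+b)(1+9b)$, and equals $\mathbb Z/91$. The corrections in [CH] add nothing to our list. There, $\mathrm{SU}(4)/\mathrm{SO}(4)$ and $\mathrm{Sp}(3)/\mathrm{SO}(3)\cdot\mathrm{Sp}(1)$ have $\pi_2=\mathbb Z/2$, and $\mathrm{Sp}(3)/(\mathrm{Sp}(1)\times\Delta\mathrm{Sp}(1))$ has $\mathbf H^8=\mathbb Z/3$.

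## 2. The Stiefel manifolds

Let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$, put $d=\dim_{\mathbb R}\mathbb F$, and let $(x|y)=\sum\bar x_iy_i$. We view $V_2(\mathbb F^n)$ as the space of isometric embeddings $f:\mathbb F^2\to\mathbb F^n$. The sets $\{f\mid fc=v\}$, for unit vectors $c,v$, are the rows of a Moufang quadrangle with parameters $(d(n-1)-1,d)$. We call it the *standard* one.

Kramer [K, 7.28] treated the classical groups for $n\ge5$, and for $n\geq4$ over $\mathbb H$. The next proof covers all cases.

**2.1 Proposition.** *Let $G$ be $\mathrm{SO}(n)$ with $n\ge4$, $\mathrm{SU}(n)$ with $n\ge3$, $\mathrm{Sp}(n)$ with $n\ge2$, $\mathrm G_2$ or $\mathrm{Spin}(7)$. A $G$-invariant quadrangle on $V_2(\mathbb F^n)$ is Moufang. For $G=\mathrm{SO}(4)$ and $G=\mathrm{Sp}(2)$, the standard quadrangle is the only invariant one.*

*Proof.* By (Q4) we may assume that $G$ is not flag transitive. This is automatic for $\mathrm{SO}(4)$ by (Q2), and for $\mathrm{Sp}(2)$ by dimension. Put $H=G_p$, and let $E\subseteq\mathbb F^n$ be its fixed space. We first show:

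$(*)$ Every line $\ell$ through $p$ is an orbit $G_vp$, for a unit vector $v\in E$.

Since $G_vp$ is an $m_1$-sphere, it suffices to find $v\in E$ with $G_v\subseteq G_\ell$.

*The case $H\ne1$.* We claim that $H$ acts trivially on $\mathcal L_p$. If $G\neq\mathrm{Sp}(3)$, then a non-trivial orbit would have dimension at least $d$, and would be the whole pencil. If $G=\mathrm{Sp}(3)$, then a maximal torus of $H$ fixes $V_2(\mathbb H^2)$, on which $\mathrm{Sp}(2)$ is regular. By 1.3 this is a subquadrangle. Its parameters are $(3,4)$, so it contains the whole pencil.

By 1.4, $H$ is not normal in $K=G_\ell^\circ$. Suppose that $G$ is classical and different from $\mathrm{SO}(4)$ and $\mathrm{SU}(4)$. As an $H$-module, $\mathfrak g/\mathfrak h$ is the sum of a trivial module and $\mathrm{Hom}_{\mathbb F}(E,E^\perp)$. Here $E^\perp$ is irreducible over $\mathbb R$, with commutant $\mathbb F$. So $\mathfrak k$ contains a submodule $\mathrm{Hom}_{\mathbb F}(E/v\mathbb F,E^\perp)$. Together with $\mathfrak h$, this generates $\mathfrak g_v$.

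For $G=\mathrm{SO}(4),\mathrm{SU}(4),\mathrm G_2,\mathrm{Spin}(7)$, the bound $\dim K/H\le m_1$ gives $\dim K\le3,8,8,14$. In the first case $K$ is non-abelian, hence simple. In the others $H$ has Dynkin index 1, so it lies properly in one simple factor of $K$. Thus $K$ is $\mathrm{SO}(3),\mathrm{SU}(3),\mathrm{SU}(3),\mathrm G_2$, respectively. Each of these is a group $G_v$.

*The case $H=1$.* Now $G=\mathrm{SU}(3)$ or $G=\mathrm{Sp}(2)$, and line stabilizers act freely on their rows. By (T2) they have rank at most 1, and $\Sigma^T=\emptyset$ for a maximal torus $T$.

Let $S$ be a circle which fixes a line $\ell$. Write it as $\mathrm{diag}(t^k,t^l,t^{-k-l})$, respectively $\mathrm{diag}(t^k,t^l)$, with $k,l$ coprime. By (Q1) we have $\mathbf H^j(G,\ell)=0$ for $j\le4$. So in equivariant cohomology, $\mathbf H^4_S(G)$ injects into $\mathbf H_S^4(\ell)=\mathbf H^4(\ell/S)=0$. The group $\mathbf H^4_S(G)=\mathbf H^4(S\backslash G)$ is cyclic of order $k^2+kl+l^2$, respectively $k^2+l^2$. Therefore
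$$S\text{ is conjugate to }\mathrm{diag}(t,t^{-1},1),\text{ respectively to }\mathrm{diag}(t,1).\tag{2.2}$$

The torus $T$ contains three, respectively two, such circles. Borel's formula on $\Sigma$ gives the following values.

| $G$ | $\dim\Sigma$ | $\dim\mathcal L^S$ | $\dim G/\mathrm{Cen}(S)$ | $\dim\mathcal L$ |
|---|---|---|---|---|
| $\mathrm{SU}(3)$ | 11 | 3 | 6 | 7 |
| $\mathrm{Sp}(2)$ | 15 | 7 | 6 | 11 |

So 1.5 applies. A 3-dimensional almost simple group with maximal torus (2.2) is a group $G_v$. This proves $(*)$.

*Conclusion.* Suppose that $G_up$, $G_vp$ and $G_wp$ are lines, with $u,v,w$ linearly independent. Since $G$ is transitive on 2-frames, there is $g\in G_u$ with $gw\ne w$ and $(v|gw)=(v|w)$. For the same reason there is $g'\in G_v$ with $g'w=gw$. Then $g'^{-1}g\in G_w$, and $p,gp,g'p$ form a triangle.

So the vectors in $(*)$ lie in a 2-dimensional subspace of $E$. We identify $\mathcal P$ with $V_2(\mathbb F^n)$ so that $p$ is a frame of this subspace. For $\mathrm{SO}(4)$ and $\mathrm{Sp}(2)$ no change is needed, since $\dim E=2$. Now all rows are standard, and 1.2 applies. ∎

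## 3. Products of spheres

Let $\mathcal P=K_1/H_1\times K_2/H_2=\mathbb S^{m_1}\times\mathbb S^{m_1+m_2}$, with $m_1\ge2$. We recall an argument from [K, 7.32].

**3.1 Lemma.** *The first factor is $\mathbb S^3$, with the regular action of $\mathrm{Sp}(1)$.*

*Proof.* Each row projects onto $\mathbb S^{m_1}$ by (Q1). So it contains two fixed points of $H_1$. Hence $H_1$ fixes all lines, and acts trivially. ∎

We now write the factor $\mathbb S^3$ second, so that $G=K\times\mathrm{Sp}(1)$ acts by $(g,b)(x,a)=(gx,ba)$. We may assume that $K$ is $\mathrm{Sp}(n)$ with $n\ge2$, $\mathrm{SU}(n)$ with $n\ge3$, or $\mathrm{Spin}(9)$.

For $K=\mathrm{Sp}(n)$ there is the *Clifford quadrangle* with parameters $(3,4n-4)$, see [K, 8.13] and [T]. Its rows are
$$\{(u+va,\,a)\mid a\in\mathbb S^3\},\qquad u,v\in\mathbb H^n,\quad (u|v)=0,\quad |u|^2+|v|^2=1 .$$
A *twist* is a map $(x,a)\mapsto(x\gamma,a)$ with $\gamma\in\mathbb S^3$. Twists commute with $G$.

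**3.2 Lemma.** *Suppose that a torus in $K$ has fixed set $\mathbb S^3\times\mathbb S^3$, and that its centralizer induces the left translations there. Then the fixed elements form a grid. Its lines through $(1,1)$ are $\{(1,a)\}$ and $\{(\gamma a\gamma^{-1},a)\}$, for some $\gamma$.*

*Proof.* No quadrangle with odd $m_1+m_2$ has the point space $\mathbb S^3\times\mathbb S^3$. So by 1.3 we have a grid. Its lines through $(1,1)$ are full rows, and they are subgroups. They generate $\pi_3(\mathcal P)$, so they are graphs of endomorphisms of $\mathrm{Sp}(1)$. They meet only once, while two inner automorphisms agree at $-1$. ∎

**3.3 Lemma.** *The cases $K=\mathrm{SU}(n)$ and $K=\mathrm{Spin}(9)$ do not occur.*

*Proof.* For $n\geq3$, the groups $\mathrm{SU}(n)$ and $\mathrm U(n)$ have the same orbits on pairs. So we may replace $\mathrm{SU}(n)$ by $\mathrm U(n)$, and take a maximal torus of $\mathrm U(n-2)$. The group $\mathrm{Spin}(6)\cdot\mathrm{Spin}(3)\subseteq\mathrm{Spin}(9)$ acts on $\mathbb R^{16}=\mathbb C^4\otimes\mathbb C^2$, and here we take a maximal torus of $\mathrm{SU}(3)\subseteq\mathrm{Spin}(6)$.

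In both cases 3.2 applies, and the centralizer induces $\mathrm U(2)$ on the first factor. The circle in $\mathrm U(2)$ which fixes the base point must preserve both grid lines through it. It does not preserve the second one. ∎

**3.4 Proposition.** *For $K=\mathrm{Sp}(n)$, a twist carries $\mathfrak G$ to the Clifford quadrangle.*

*Proof.* Each pair of points is fixed by a conjugate of $\mathrm{Sp}(n-2)$. A maximal torus of this group fixes $\mathbb S^7\times\mathbb S^3$. This is not a grid, because rows have dimension 3. By 1.2 and 1.3 we may therefore assume that $n=2$.

Apply 3.2 to a maximal torus of $G_p\cong\mathrm{Sp}(1)$. After a twist, the sets
$$A_x=\{(x,a)\mid a\in\mathbb S^3\},\qquad B_x=\{(xa,a)\mid a\in\mathbb S^3\}\qquad(x\in\mathbb S^7)$$
are lines. We call them *special*. By (T2) and 3.2, any line whose stabilizer has rank at least 2 is special.

*Step 1: all rows are orbits.* Let $T$ be the diagonal maximal torus of $G$. Then $\Sigma^T=\emptyset$ by (T2), since $G_p$ has rank 1. Put
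$$T_1=\{(\mathrm{diag}(1,t),s)\},\qquad T_2=\{(\mathrm{diag}(t,s),s)\},\qquad S=\{(\mathrm{diag}(1,s),s)\}.$$
The torus $T_1$ fixes a 3-sphere of lines $A_x$, and $T_2$ fixes $B_{e_2}$. Borel's formula gives $r(S)+1\ge4+2$. As $S$ fixes no point, $\mathcal L^S=\Sigma^S$ has dimension at least 5. The special lines in $\mathcal L^S$ form only a 3-sphere and a circle. Moreover $\dim G/\mathrm{Cen}(S)=8$ and $\dim\mathcal L=11$.

By 1.5, each line is fixed by a group $\{(\rho(b),b)\mid b\in\mathrm{Sp}(1)\}$, where $\rho$ is conjugate to the block inclusion. So each row has the form
$$\{(u+v\,c(a),\,a)\mid a\in\mathbb S^3\},\qquad (u|v)=0,\quad c\in\mathrm{Aut}(\mathbb H)=\mathrm{SO}(3).$$
Put $\lambda=|v|^2$. Then $\lambda$ is a continuous $G$-invariant function on $\mathcal L$, and so is $c$ where $\lambda>0$.

If $\lambda\in\{0,1\}$, then the row lies in a translate of the grid and is special. In particular $c=1$ where $\lambda=1$. The special lines form a set of dimension 7, so the set $\mathcal L'$ where $0<\lambda<1$ is connected and dense. It remains to show that $c$ is constant on $\mathcal L'$.

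*Step 2: the absence of triangles.* Let $\ell,\ell'\in\mathcal L'$ have invariants $(\lambda,c)$ and $(\lambda',c')$. We estimate the operator norm $\|c'-c\|$. A twist preserves this norm, so we may assume that $c=1$.

The group $\mathrm{Sp}(2)$ is transitive on pairs of unit vectors with a given inner product. Hence $(x,a)$ and $(y,b)$ lie on a translate of $\ell$ if and only if $(x|y)=1-\lambda+\lambda\bar ab$. The analogous statement holds for $\ell'$.

Fix a pure unit quaternion $t$, and put
$$\zeta=1-\lambda+\lambda t,\qquad \zeta'=1-\lambda'+\lambda'c'(t).$$
For $s\in\mathbb S^3$, consider all triples of points $(x,1),(y,s),(z,t)$ with
$$(x|y)=1-\lambda+\lambda s,\qquad (y|z)=1-\lambda+\lambda\bar st .$$
The values of $(x|z)$ fill a round sphere in $\mathbb H$. Its centre is $(x|y)(y|z)=\zeta+\delta(s)$, where
$$\delta(s)=\lambda(1-\lambda)(s+\bar st-1-t).$$
This sphere passes through $\zeta$, as one sees from triples on $\ell$. It degenerates to $\{\zeta\}$ for $s=1$ and $s=t$.

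If $\zeta'\ne\zeta$, then $\zeta'$ lies on none of these spheres, since otherwise we would have a triangle. By continuity in $s$, it lies outside all of them. So in any case
$$|\zeta'-\zeta|^2\ge2\langle\zeta'-\zeta,\delta(s)\rangle\qquad\text{for all }s.$$

Take $s=(1+t)/2+\sigma$, with $\sigma\perp1,t$ and $|\sigma|^2=1/2$. Then $\delta(s)=\lambda(1-\lambda)\sigma(1-t)$ runs through all vectors of length $\lambda(1-\lambda)$ in $\{1,t\}^\perp$. If $c'$ is close to 1, then the component of $c'(t)$ in this plane has length at least $|c'(t)-t|/2$. Choosing $t$ with $|c'(t)-t|=\|c'-c\|$, we obtain
$$\lambda(1-\lambda)\lambda'\,\|c'-c\|\ \le\ |\zeta'-\zeta|^2\ \le\ \bigl(2|\lambda'-\lambda|+\|c'-c\|\bigr)^2 .$$

On a small connected open set $U\subseteq\mathcal L'$ this gives $\|c'-c\|\le C|\lambda'-\lambda|^2$. Thus $c|_U$ is a function of $\lambda$, defined on an interval, with derivative zero. So $c$ is constant on $\mathcal L'$, and $c=1$ by continuity. Now apply 1.2. ∎

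## 4. The case $m_1=2$

The maps $xa^*:\mathbb C^2\to\mathbb C^N$, for unit vectors $x$ and $a$, form the point space of the complex hermitian quadrangle with parameters $(2,2N-3)$. Its rows are the sets $\{f(a)a^*\mid a\in\mathbb S^3\}$, for $f\in V_2(\mathbb C^N)$.

**4.1 Lemma.** *For $N=4$, this is the only quadrangle on this space which is invariant under $G=\mathrm{Sp}(2)\times\mathrm{SU}(2)$.*

*Proof.* Let $S$ be the circle which acts with weights $(1,1,-1,-1)$ on $\mathbb C^4=V_+\oplus V_-$ and with weights $(1,-1)$ on $\mathbb C^2$. Its centralizer is $\mathrm U(2)\times\mathrm U(1)$. The set $\mathcal P^S$ consists of the two 3-spheres
$$\{xe_1^*\mid x\in V_+\},\qquad\{x'e_2^*\mid x'\in V_-\}.$$
By 1.3 it is a dual grid, and $\mathcal L^S\cong\mathbb S^3\times\mathbb S^3$.

A torus containing $S$ and fixing a line of this dual grid fixes its two points $xe_1^*$ and $x'e_2^*$. The modules $V_\pm$ are dual. So the $\mathrm U(2)$-component of the torus preserves $\mathbb Cx$ and the annihilator of $x'$ in $V_+$. If these two complex lines are neither equal nor orthogonal, then the component is scalar, and the torus is $S$.

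Since $6+8=\dim\mathcal L+2$, Lemma 1.5 applies. Up to conjugacy, each line is fixed by a group $R=\{(\rho(b),b)\}$ containing $S$, where $\rho\cong\mathbb C^2\oplus\mathbb C^2$. The line contains a point $xe_1^*$ with $x\in V_+$. There is an isometric $R$-map $f:\mathbb C^2\to\mathbb C^4$ with $f(e_1)=x$. The $R$-orbit of $xe_1^*$ is the row belonging to $f$. Apply (T1) and 1.2. ∎

**4.2 Proposition.** *A point homogeneous quadrangle with $m_1=2$ is Moufang.*

*Proof.* By (Q2) and (Q4) we may assume that $m=m_2+2$ is odd, and that $\mathcal P=G/H$ with $G$ compact and simply connected. Then $\pi_1(H)=\mathbb Z$. So $G/[H,H]$ is a 2-connected circle bundle over $\mathcal P$. By the Gysin sequence it has the cohomology of $\mathbb S^3\times\mathbb S^m$. We shrink $G$ as in 1.6.

*Suppose that $G=\mathrm{SU}(3)$ or $\mathrm{Sp}(2)$, and that $H$ is a circle.* Since $\mathbf H^4(\mathcal P)=0$, the circle is as in (2.2). The set $\mathcal P^H=\mathrm{Nor}(H)/H$ has two components of positive dimension, so $H$ fixes a dual grid.

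The involution $\sigma\in H$ fixes a weak quadrangle containing this dual grid. Its point set $\mathrm{Cen}(\sigma)/H$ is connected, so it is thick. On an $H$-invariant row, which is a 2-sphere, $\sigma$ preserves the orientation and fixes more than two points. So it fixes the row pointwise, and the subquadrangle has first parameter 2.

For $\mathrm{SU}(3)$ this is impossible, because $\dim\mathrm{Cen}(\sigma)/H=3$. For $\mathrm{Sp}(2)$ we have $\mathrm{Cen}(\sigma)/H=\mathrm{Sp}(1)/H\times\mathrm{Sp}(1)$, which contradicts 3.1.

*So $G=K\times\mathrm{SU}(2)$, and $\mathcal P$ is the quotient of $\mathbb S^m\times\mathbb S^3$ by a circle.* By 3.1 this circle acts non-trivially on both factors. Hence $K=\mathrm{SU}(n)$ with $n\ge3$, or $K=\mathrm{Sp}(n)$ with $n\ge1$. The action is $(x,a)\mapsto(xt^k,at^l)$, with $k,l\neq0$ coprime. As in 3.3 we may replace $\mathrm{SU}(n)$ by $\mathrm U(n)$.

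A maximal torus of $\mathrm U(n-2)$, respectively $\mathrm{Sp}(n-1)$, fixes $(\mathbb S^3\times\mathbb S^3)/\mathbb S^1$. By 1.3 this is a $(2,1)$-quadrangle. The group $\mathrm{SU}(2)\times\mathrm{SU}(2)$ is transitive on its points, but not on its flags, by (Q2). So the point stabilizer, a circle, acts trivially on the pencil.

By 1.4, this circle lies in a non-abelian connected group of dimension at most 3. That group must be a diagonal $\mathrm{SU}(2)$, so $|k|=|l|=1$. Thus $\mathcal P$ is the space of maps $xa^*$ considered above, and the fixed set is $\mathrm{SO}(4)/\mathrm{SO}(2)$.

For $\mathrm U(n)$, each pair of points is fixed by a conjugate of $\mathrm U(n-2)$. So 2.1 and 1.2 show that $\mathfrak G$ is the hermitian quadrangle. For $\mathrm{Sp}(1)$ we use 2.1 directly. For $\mathrm{Sp}(n)$ with $n\ge2$, we use a maximal torus of $\mathrm{Sp}(n-2)$ together with 4.1 and 1.2. ∎

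## 5. Sphere bundles and sporadic spaces

We turn to the cases (c), (d) and (e) of 1.6. Put $H=G_p$.

**5.1 The series (c) do not occur.** Here $\mathcal P=\mathbb S^{4n-1}\times_{\mathrm{Sp}(1)}K$. The parameters are $(5,4n-6)$ for $K=\mathrm{SU}(3)$, and $(7,4n-8)$ for $K=\mathrm{Sp}(2)$. Put $n_0=2$, respectively $n_0=3$.

A maximal torus of $\mathrm{Sp}(n-n_0)$ fixes the member of the series with $n=n_0$. This is not a grid, since $4n_0-1>m_1$. So we may assume that $n=n_0$, and then $m_2=2$, respectively $m_2=4$.

A maximal torus of $N=\mathrm{Sp}(n-1)$ fixes a copy of $K$ with the regular action. By 1.3 this is a subquadrangle, with parameters $(3,m_2)$. So $N$ acts trivially on $\mathcal L_p$.

Now $\mathfrak g$ is the sum of $\mathfrak n$, its centralizer, and the irreducible module $\mathbb H^{n-1}$. By 1.4, $\mathfrak g_\ell$ contains this module, and hence $\mathfrak{sp}(n)$. But the orbits of $\mathrm{Sp}(n)$ have dimension $4n-1>m_1$.

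**5.2 The series (d) is flag transitive.** For $n\geq4$ this is [K, 7.31]. The points are the quaternionic maps $xa^*:\mathbb H^2\to\mathbb H^n$, and the parameters are $(4,4n-5)$.

Let $n=2$. A circle in the factor $\mathrm{Sp}(n-1)$ of $H$ has fixed set $\mathbb S^7$ in $\mathcal P$. By 1.3 it fixes no flag. So this group $\mathrm{Sp}(1)$ has finite stabilizers on the 3-dimensional pencil, and is transitive on it.

For general $n$, a maximal torus of $\mathrm{Sp}(n-2)$ fixes a subquadrangle with $n=2$. Every flag can be moved into it, because every pair of points can.

**5.3 Five sporadic spaces.**

*The spaces $\mathrm E_6/\mathrm F_4$, $\mathrm{Spin}(10)/\mathrm{Spin}(7)$ and $\mathrm{SU}(5)/\mathrm{Sp}(2)$.* The parameters are $(9,8)$, $(9,6)$ and $(5,4)$. The isotropy representations are $26$, $7+8+8+1$ and $5+8+1$. In each case a maximal torus of $H$ has a 2-dimensional fixed set in $\mathcal P$. By 1.3, $H$ cannot act trivially on $\mathcal L_p$. But $H$ has no proper subgroup of codimension less than $m_2$. So any such quadrangle is flag homogeneous.

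*The space $\mathrm{SU}(5)/(\mathrm{SU}(3)\times\mathrm{SU}(2))$.* This is the space of decomposable unit vectors in $\Lambda^2\mathbb C^5$, and $m_2=5$. A maximal torus of $\mathrm{SU}(3)$ fixes only a circle in $\mathcal P$, so it fixes no flag. Hence the stabilizers of $\mathrm{SU}(3)$ on $\mathcal L_p$ have dimension at most 3, and $\mathrm{SU}(3)$ is transitive on the pencil.

*The space $\mathrm{Sp}(3)/(\mathrm{Sp}(1)\times\mathrm{Sp}(1))$.* Here $m_2=7$. A circle in either factor of $H$ has fixed set $\mathbb S^7\sqcup\mathbb S^7$. By 1.3 it fixes the whole pencil. Then a maximal torus of $H$ fixes the pencil too, and its fixed set in $\mathcal P$ has dimension at least 7. That set is $\mathbb S^3\sqcup\mathbb S^3$, so this case does not occur.

**5.4 The two actions of $\mathrm{Spin}(9)$.** Each of the two spaces carries a known invariant quadrangle $\mathfrak G'$, coming from an isoparametric hypersurface in $\mathbb S^{31}$, see [K, Ch. 8] and [T].

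- The space $\mathrm{Spin}(9)/\mathrm G_2$ consists of the pairs of unit vectors in $\mathbb O^2$ which lie in orthogonal octonion lines. Here $\mathfrak G'$ is the *Clifford quadrangle* with parameters $(7,8)$.
- The space $\mathrm{Spin}(9)/\mathrm{SU}(4)=\mathrm{Spin}(10)/\mathrm{SU}(5)$ consists of the pure unit spinors in $\mathbb C^{16}$. Here $\mathfrak G'$ is the Moufang quadrangle with parameters $(6,9)$.

We show that $\mathfrak G=\mathfrak G'$. Let $S$ be a circle in $\mathrm{SU}(2)\subseteq\mathrm{SU}(3)\subseteq H$.

In $\mathfrak G'$, the rows and pencils are round spheres on which the stabilizers act linearly. The group $H$ acts on the span of the pencil as $\mathrm G_2$ on $\mathbb R^7\oplus\mathbb R^2$, respectively as $\mathrm{SU}(4)$ on $\mathbb C^4\oplus\mathbb C$. So each flag is fixed by a conjugate of $\mathrm{SU}(3)$. This group acts linearly on the row $\mathbb S^7$ or $\mathbb S^6$ with a fixed point, so its only possible non-trivial summand is $\mathbb C^3$. Hence each collinear pair of $\mathfrak G'$ is fixed by a conjugate of $S$. By 1.2 it suffices to compare the quadrangles on $\mathcal P^S$.

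In the first case $\mathbb O^S=\mathbb H$. So $\mathcal P^S=V_2(\mathbb H^2)$, with the regular action of $\mathrm{Spin}(5)=\mathrm{Sp}(2)$. Apply 1.3 and 2.1.

In the second case $\mathrm{SU}(2)$ is one factor of $\mathrm{Spin}(4)$. Under $\mathrm{Spin}(4)\cdot\mathrm{Spin}(6)$, the space $\mathbb C^{16}$ splits into two summands $\mathbb C^2\otimes\mathbb C^4$, and $S$ fixes exactly one of them. The pure spinors in it are the decomposable tensors. The other factor of $\mathrm{Spin}(4)$ and the group $\mathrm{Spin}(5)$ act on them as in 4.1. Apply 1.3 and 4.1.

## 6. The case $m_1=1$

Let $\mathfrak G$ be point homogeneous, with $m_1=1$ and $m=m_2\ge2$. Now (Q4) does not provide a compact transitive group. Let $\widetilde{\mathcal P}$ be the universal cover of $\mathcal P$, and let $\tau$ generate the deck group. Let $A$ be the universal cover of $\mathrm{Aut}(\mathfrak G)^\circ$. It is transitive on $\widetilde{\mathcal P}$ and commutes with $\tau$.

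**6.1 Lemma.** *There are commuting subgroups $\mathbb R$ and $K$ of $A$, with $K$ compact and connected, such that $\widetilde{\mathcal P}=\mathbb R\times\mathbb S^{m+1}$ with the product action. The group $K$ acts linearly and transitively on the sphere.*

*Proof.* We first determine the orbits of a maximal compact subgroup, compare [BS2]. For a line $\ell$, the projection $\mathcal P\setminus\ell\to\ell$ is a bundle with contractible fibres, and an opposite line is a section. So the complement of the preimage $\tilde\ell\cong\mathbb R$ in $\widetilde{\mathcal P}$ is acyclic. By duality,
$$\widetilde{\mathbf H}_j(\widetilde{\mathcal P})\cong\mathbf H_c^{m+2-j}(\tilde\ell).$$
Thus $\widetilde{\mathcal P}\simeq\mathbb S^{m+1}$.

A maximal compact subgroup $K\subseteq A$ has an orbit homotopy equivalent to $\widetilde{\mathcal P}$. By [K, 6.6] this orbit is a linear sphere $\mathbb S^{m+1}$, and it has codimension 1. The orbit space is a 1-manifold with a proper action of $\langle\tau\rangle$, so it is a line. Hence all orbits are principal. Let $t:\widetilde{\mathcal P}\to\mathbb R$ be the orbit map, normalized by $t\circ\tau=t+1$.

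The flag space is a circle bundle over the compact space $\mathcal L$. So there is a constant $C$ such that $t$ varies by at most $C$ along the lift of any arc in any row. Any two points of $\mathcal P$ are joined by two such arcs, and automorphisms map arcs of rows to arcs of rows. Therefore, for each $g\in A$, the function
$$\Delta_g=t\circ g-t$$
on $\mathcal P$ has oscillation at most $4C$. Also $\Delta_{gh}=\Delta_g\circ h+\Delta_h$.

A closed amenable subgroup $M\subseteq A$ preserves a probability measure $\nu$ on $\mathcal P$. Then $\rho_M(g)=\int\Delta_g\,d\nu$ is a continuous homomorphism $M\to\mathbb R$, and $|\Delta_g-\rho_M(g)|\le4C$.

Write $A=R\rtimes L$, with $R$ the radical. Take an Iwasawa decomposition $L=K_LA_LN_L$ with $K\subseteq K_L$. The group $N_L$ is the commutator group of the solvable group $A_LN_L$, so $\Delta$ is bounded on $N_L$. The group $M=RK_L$ is amenable. By Kostant's decomposition $L=K_LN_LK_L$ [Ko], we have $A=MN_LM$.

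Since $A$ is transitive, $\Delta$ is unbounded on $A$. Hence $\rho_M\ne0$. A $K$-invariant complement of $\ker d\rho_M$ generates a one-parameter group which commutes with $K$. It has no fixed point on $\widetilde{\mathcal P}/K$, because $\Delta$ is unbounded on it. So it is regular on this line. ∎

**6.2 Proposition.** *If $m\not\equiv2\pmod4$, then $\mathfrak G$ is Moufang.*

*Proof.* Let $m$ be odd. Then $K$ induces $\mathrm{SO}(m+2)$ or $\mathrm G_2$. The orbits of $N=K_p^\circ$ on $\mathcal P$ have dimension $m$, apart from a 1-dimensional set of fixed points. Choose a line $\ell$ through $p$ with a point $q$ not fixed by $N$. The group $N_\ell^\circ$ has a fixed point on the circle $\ell$, so it fixes $q$. Thus the $N$-orbit of $\ell$ has dimension $m$, and $\mathfrak G$ is flag homogeneous.

Let $m\equiv0\pmod4$. Then the group induced by $K$ contains $\mathrm{SU}(n)$, where $2n=m+2$ and $n\ge3$. After scaling, $\tau(t,x)=(t+1,\psi x)$ for a scalar $\psi$. As in 3.3, the group $\mathrm U(n)$ acts by automorphisms.

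A maximal torus of $\mathrm U(n-1)$ fixes the 2-torus $(\mathbb R\times\mathbb S^1e_1)/\langle\tau\rangle$. By 1.3 this is a grid whose lines are orbits of one-parameter subgroups. The lines generate $\pi_1(\mathcal P)$. So those through $(0,e_1)$ lift to curves
$$t\mapsto(t,e^{i\alpha t}e_1),\qquad t\mapsto(t,e^{i\beta t}e_1),\qquad e^{i\alpha}=e^{i\beta}=\psi .$$
They meet only once, so we may assume that $\beta=\alpha+2\pi$.

In the coordinates $(z,y)=(e^{2\pi it},e^{-i\alpha t}x)$ we have $\mathcal P=\mathbb S^1\times\mathbb S^{2n-1}$, with the product action of $\mathrm U(1)\times\mathrm U(n)$. The sets $\{(z,e_1)\}$ and $\{(z,ze_2)\}$ are lines.

Let $T=\{(s;t_1,\dots,t_n)\}$ be the diagonal torus. Point stabilizers have corank 2, so $\Sigma^T=\emptyset$. The two lines are fixed by the subtori $\{t_1=1\}$ and $\{t_2=s\}$. Their intersection $S$ fixes no point. By Borel's formula, $\mathcal L^S$ is a cohomology sphere of dimension at least 3.

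Each line in $\mathcal L^S$ is a 1-dimensional orbit of $S$. These orbits are the sets $\{(z,y_1e_1+zy_2e_2)\}$, with $(y_1,y_2)\in\mathbb S^3$. By (T1), all of them are lines. Hence every set
$$\{(z,u+zv)\mid z\in\mathbb S^1\},\qquad(u|v)=0,\quad|u|^2+|v|^2=1,$$
is a line. Put $z=e^{2i\theta}$ and multiply the second coordinate by $e^{-i\theta}$. These sets become the graphs of all unit speed great circles in $(\mathbb S^1\times\mathbb S^{2n-1})/\{\pm1\}$. They are the rows of the real orthogonal quadrangle, and 1.2 applies. ∎

## 7. The new quadrangles

Finsler metrics need not be reversible. Geodesics have unit speed.

**7.1 Lemma.** *Let $M=\mathbb S^{m+1}$ carry a Finsler metric, and let $\psi$ be a fixed point free isometry with the following properties.*

1. *Every geodesic satisfies $\gamma(t+\pi)=\psi\gamma(t)$.*
2. *For each $x$, the map $(t,\gamma)\mapsto\gamma(t)$ is a bijection from $(0,\pi)\times\{\gamma\mid\gamma(0)=x\}$ onto $M\setminus\{x,\psi x\}$.*

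*Put $\mathcal P=(\mathbb R\times M)/\bigl((t,x)\sim(t+\pi,\psi x)\bigr)$. Then the graphs of the geodesics are the rows of a compact connected $(1,m)$-quadrangle on $\mathcal P$.*

*Proof.* The line space is the unit tangent bundle of $M$, and the flag set is closed. So it suffices to check the incidence axioms [K, 7.4]. By translation in $t$, we need only consider a point $p=(0,x)$.

By (2), every geodesic is a shortest path on $[0,\pi]$, and $d(x,y)<\pi$ for $y\ne\psi x$. So a point $(t,y)\neq p$ with $0\le t<\pi$ is collinear with $p$ if and only if $d(x,y)=t$. The joining line is unique.

Let $\gamma(0)\ne x$. The function $d(x,\gamma(t))-t$ is positive at $0$ and negative at $\pi$, so it has a zero. Suppose that it has two zeros $t_1<t_2$. Then the shortest path from $x$ to $\gamma(t_1)$, followed by $\gamma|_{[t_1,t_2]}$, is a shortest path. So it is a geodesic, which forces $\gamma(0)=x$. Hence $p$ is collinear with exactly one point of the line. ∎

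**7.2 The metrics.** Let $M=\mathbb S^{4n-1}\subseteq\mathbb H^n$, and identify $T^*M$ with $TM$. For a covector $\xi$ at $x$, put
$$(x|\xi)=\mu_1i+\mu_2j+\mu_3k .$$
The functions $\mu_\nu$ are $\mathrm{Sp}(n)$-invariant, and constant along the round geodesic flow. The function
$$h_0=|\xi|+\tfrac12\mu_1$$
is dual to a Finsler metric, one of Katok's [Ka], [Z]. Its Hamiltonian flow is the round geodesic flow, followed by right multiplication by $e^{it/2}$. At time $\pi$ this flow is the cotangent lift $\psi_*$ of
$$\psi(x)=-xi .$$
The flow rotates the complex function $w=(\mu_2+\sqrt{-1}\,\mu_3)/|\xi|$ with unit angular speed. In particular $w\circ\psi_*=-w$.

For $c\in\mathbb R^N$ put
$$f_c=|\xi|\sum_{\nu=1}^Nc_\nu\,\mathrm{Re}(w^{2\nu}).$$
Let $\Phi_c$ be the time one map of the Hamiltonian flow of $f_c$, on the complement of the zero section. It is symplectic, and it commutes with positive dilations, with $\mathrm{Sp}(n)$ and with $\psi_*$. Put
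$$h_c=h_0\circ\Phi_c .$$
For small $c$, this function is homogeneous of degree 1 and $C^\infty$-close to $h_0$ on the unit sphere bundle. So it is dual to a Finsler metric $F_c$, invariant under $\mathrm{Sp}(n)$ and $\psi$. The Hamiltonian flow of $h_c$ at time $\pi$ is
$$\Phi_c^{-1}\psi_*\Phi_c=\psi_* .$$
So condition (1) of 7.1 holds.

We check condition (2) at one point $x$, which suffices by homogeneity. Let $E_c$ be the map in (2). For $c=0$ it is a diffeomorphism onto $M\setminus\{x,\psi x\}$. Indeed, the round distance from $x$ to $ye^{-it/2}$ changes at a rate of at most $1/2$. So it equals $t$ exactly once, and it does so transversally.

Choose a small $\varepsilon>0$ such that, for all small $c$, the forward and backward exponential maps at $x$ are diffeomorphisms on the punctured $\varepsilon$-balls. For $t\le\varepsilon$, and by (1) also for $t\ge\pi-\varepsilon$, the map $E_c$ is then a local diffeomorphism which avoids $x$ and $\psi x$. For $\varepsilon\le t\le\pi-\varepsilon$ the same holds if $c$ is small, because $E_c$ is $C^1$-close to $E_0$.

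So $E_c$ is a proper local diffeomorphism to the simply connected space $M\setminus\{x,\psi x\}$. Hence it is bijective.

We obtain quadrangles $\mathfrak G_c$ with parameters $(1,4n-2)$. Since $\psi^4=1$, the translations in $t$ form a circle group. This circle and $\mathrm{Sp}(n)$ together act transitively on the points.

**7.3 Proposition.** *If $N>16n^2$, then the quadrangles $\mathfrak G_c$ fall into uncountably many isomorphism classes.*

*Proof.* The tangents of the rows through $p=(0,x)$ form the compact set
$$I_c=\{[1:v]\mid v\in T_xM,\ F_c(v)=1\}\subseteq\mathbb P(T_p\mathcal P)=\mathbb R\mathrm P^{4n-1}.$$
The smooth structure of $\mathcal P$ is that of a homogeneous space of the Lie group $\mathrm{Aut}(\mathfrak G_c)$. An isomorphism $\mathfrak G_c\to\mathfrak G_{c'}$ conjugates these Lie groups, so it is smooth on the points. We may assume that it fixes $p$. Then $I_c$ and $I_{c'}$ are projectively equivalent.

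The derivative of $c\mapsto h_c$ at $0$ is
$$c\mapsto\{h_0,f_c\}=\pm|\xi|\sum_\nu2\nu\,c_\nu\,\mathrm{Im}(w^{2\nu}).$$
This remains injective after restriction to $T_x^*M$, where $w$ takes all values in the unit disc. So $c\mapsto I_c$ embeds a small closed $N$-ball in the space of compact subsets of $\mathbb R\mathrm P^{4n-1}$.

Each orbit of $\mathrm{PGL}_{4n}\mathbb R$ in that space is a countable union of compact sets of dimension less than $16n^2$. By the sum theorem of dimension theory, countably many orbits cannot cover the ball. ∎

## 8. Summary

*Proof of Theorem A.* The case $m_1=m_2$ is covered by (Q4). For $m_1=1$ use 6.2, and for $m_1=2$ use 4.2. For $m_1\ge3$ we have the list 1.6. Case (a) is 2.1, case (b) is 3.1, 3.3 and 3.4, and the cases (c), (d), (e) are treated in Section 5. Wherever we obtained flag transitivity, the quadrangle is Moufang by (Q4). ∎

*Proof of Theorem B.* Combine 7.2 and 7.3. There are only countably many compact connected Moufang quadrangles [GKK], and only countably many quadrangles of Clifford type [FKM]. ∎

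*Proof of Corollary C.* If $\mathcal P$ is 7-connected, then $m_1\ge8$, and Theorem A applies. The Clifford quadrangle with parameters $(7,8)$ is not Moufang, and its point space is 6-connected.

Suppose that a quadrangle is point and line homogeneous, but not Moufang. Then its parameters and those of its dual both have one of the forms $(1,4n-2)$, $(3,4k)$, $(7,8)$. This is impossible, since in each of these pairs the first entry is odd and the second is even. ∎
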